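\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newdefinition{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{frontmatter}
\title{Complete Overturning in the Rayleigh--Taylor Instability\\ of Nonhomogeneous Incompressible Viscous Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Rayleigh--Taylor instability can turn a viscous fluid upside down with an arbitrarily small amount of mixing. Consider the three-dimensional nonhomogeneous incompressible Navier--Stokes equations between two no-slip walls, and any density profile that increases with height. Given $\varepsilon>0$, for large horizontal period and large viscosity there is an open set of data within $\varepsilon$ of this profile, in the mean, such that every weak solution eventually stays within $\varepsilon$ of the reversed profile. The set contains smooth densities at rest. The theorem follows from an exact identity for the Stokes-transport system: the supremum of the energy dissipated along a periodic orbit equals the whole available potential energy. We prove the identity by showing that this supremum, as a function of the proportions of the fluids, is at least as concave as its obvious upper bound.
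\end{abstract}

\begin{keyword}
Nonhomogeneous Navier--Stokes equations, Rayleigh--Taylor instability, Stokes-transport system, decreasing rearrangement, long-time behavior. \MSC[2020] 35Q35\sep 76D05\sep 76E30.
\end{keyword}
\end{frontmatter}

\section{Introduction}

The subject of this paper is the final state of the Rayleigh--Taylor (RT) instability in a viscous fluid. We ask whether a small perturbation of an equilibrium with the heavy fluid on top can bring the heavy fluid to the bottom.

Let $\Omega_L=(\R/L\Z)^2\times(0,1)$, let $y$ be the vertical coordinate and $e$ the upward unit vector. The density $\rho$, velocity $u$ and pressure $p$ obey
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+u\cdot\nabla\rho=0,\\[1mm]
\rho(u_t+u\cdot\nabla u)+\nabla p=\mu\Delta u-g\rho e,\\[1mm]
\dv u=0,\qquad u|_{y=0}=u|_{y=1}=0,
\end{array}\right.
\end{equation}
with viscosity $\mu>0$ and gravity $g>0$. We write $\av f$ for the mean of $f$ over a period cell, and set $\|f\|_q=\av{|f|^q}^{1/q}$ and $E(\rho)=\av{\rho y}$.

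A \emph{weak solution} is a distributional solution with $\rho\in L^\infty\cap C([0,\infty);L^1)$ and $u\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1_0)$ such that, for almost every $t$,
\begin{equation}\label{EI}
\tfrac12\av{\rho|u|^2}(t)+gE(\rho(t))+\mu\int_0^t\|\nabla u\|_2^2\,ds\le \tfrac12\av{\rho_0|u_0|^2}+gE(\rho_0).
\end{equation}
Such solutions exist globally, and $\rho(t)$ has the same distribution as $\rho_0$; see \cite{DL,Lions}.

We fix an RT profile, that is, a function $\bar\rho=\bar\rho(y)$ which is
\begin{equation}\label{profile}
\text{nondecreasing and nonconstant, with }0<\rho_-\le\bar\rho\le\rho_+<\infty .
\end{equation}
Smooth profiles and the classical two-layer profile are both allowed. The \emph{overturned profile} is $\rho^*(y)=\bar\rho(1-y)$. Both $(\bar\rho,0)$ and $(\rho^*,0)$ are steady states. Among all rearrangements of $\bar\rho$, the first has the largest potential energy and the second the smallest.

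Nonlinear instability of $(\bar\rho,0)$ was proved by Hwang and Guo \cite{HG} for two-dimensional inviscid flows. Jiang, Jiang and Ni \cite{JJN} proved it for viscous flows in $\R^3$, in the sense that no Lipschitz stability estimate can hold. Instability in the sense of Hadamard followed; see for instance \cite{JJ,Ng}. These theorems follow a solution until it has reached a small fixed size, and they do not say where it goes afterwards.

The natural guess is $\rho^*$, but the energy inequality does not force this. Every stratified density is steady, and the fluid may also be stirred into a fine mixture. As far as we know, convergence to the decreasing rearrangement has been proved only near a stable stratification \cite{DGL,Park}, or under assumptions on the solution for all large times \cite{JW}. We know of no earlier proof that any solution starting near $\bar\rho$ comes near $\rho^*$.

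Let $\mathcal X_L$ be the set of pairs $(\rho_0,u_0)$ on $\Omega_L$ with $\rho_-\le\rho_0\le\rho_+$ and with $u_0\in L^2$ divergence free and tangent to the walls. We give it the metric of $L^1\times L^2$. Our main result is the following.

\begin{thm}\label{thm1}
Let $\bar\rho$ satisfy \eqref{profile}, and let $g,\varepsilon>0$. For every sufficiently large $L$ there exist $\mu_0,T>0$ and an open set $\mathcal O\subset\mathcal X_L$, containing data $(\rho_0,0)$ with $\rho_0\in C^\infty$, such that:
\begin{enumerate}
\item[(1)] $\|\rho_0-\bar\rho\|_1+\|u_0\|_2<\varepsilon$ for all $(\rho_0,u_0)\in\mathcal O$;
\item[(2)] if $\mu\ge\mu_0$, then every weak solution of \eqref{NS} with data in $\mathcal O$ satisfies
\[
\|\rho(t)-\rho^*\|_1+\|u(t)\|_2<\varepsilon\qquad\text{for almost every }t\ge\mu T .
\]
\end{enumerate}
\end{thm}

Theorem \ref{thm1} comes from an exact statement about the large-viscosity limit of \eqref{NS}. This is the Stokes-transport system, which we consider for $(x,y)$ in the strip $S=\R\times(0,1)$:
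\begin{equation}\label{ST}
\left\{\begin{array}{l}
\rho_t+u\cdot\nabla\rho=0,\\[1mm]
-\Delta u+\nabla p=-\rho e,\qquad \dv u=0,\\[1mm]
u|_{\partial S}=0,\qquad \int_0^1u_1\,dy=0 .
\end{array}\right.
\end{equation}
Bounded data give solutions for all $t\in\R$. For a datum $\rho_0$ that is periodic in $x$, put
\[
d(t)=\|\nabla u(t)\|_2^2,\qquad \cD^+(\rho_0)=\int_0^\infty d\,dt,\qquad \cD^-(\rho_0)=\int_{-\infty}^0d\,dt,
\]
and $\cD=\cD^++\cD^-$.

For a compactly supported probability measure $\nu$ on $\R$, let $\cR_L(\nu)$ be the set of $L$-periodic densities with distribution $\nu$. It is a complete metric space for the $L^1$ distance. Let $\rho_\nu^\uparrow(y)$ and $\rho_\nu^\downarrow(y)$ be its nondecreasing and nonincreasing stratified elements. Since $\frac{d}{dt}E(\rho)=-d$, on $\cR_L(\nu)$ we have
\begin{equation}\label{A}
\cD\le A(\nu):=E(\rho_\nu^\uparrow)-E(\rho_\nu^\downarrow)=\int_\R a(r)(1-a(r))\,dr,\qquad a(r)=\nu((r,\infty)).
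\end{equation}
The last equality is the layer-cake formula.

\begin{thm}\label{thm2}
For every compactly supported probability measure $\nu$,
\begin{equation}\label{main}
\lim_{L\to\infty}\ \sup_{\rho_0\in\cR_L(\nu)}\cD(\rho_0)=A(\nu).
\end{equation}
Consequently, for every $\varepsilon>0$ and all large $L$, there is a nonempty open set of data in $\cR_L(\nu)$ for which the solution of \eqref{ST} satisfies
\begin{equation}\label{hetero}
\limsup_{t\to-\infty}\|\rho(t)-\rho_\nu^\uparrow\|_1<\varepsilon,\qquad
\limsup_{t\to+\infty}\|\rho(t)-\rho_\nu^\downarrow\|_1<\varepsilon .
\end{equation}
\end{thm}

\begin{rem}
A completely mixed fluid has potential energy $\frac12(E(\bar\rho)+E(\rho^*))$, so it has released only half of the available energy. Outcomes close to this one are seen in RT experiments with miscible fluids in tall tubes \cite{Dalziel}. In our theorems the released fraction is arbitrarily close to one.
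\end{rem}

\begin{rem}
For a two-layer profile, the perturbation in Theorem \ref{thm1} can be taken small in $L^1$ on every unit cube, and not only in the mean over a long period; see Remark \ref{remloc}.
\end{rem}

\begin{rem}
The results have the following limits. The period and the viscosity threshold depend on $\varepsilon$, and the proof gives no bound for them. The perturbation is small in $L^q$ for $q<\infty$, and we do not claim smallness in $L^\infty$. We do not prove exact convergence to $\rho^*$, nor that overturning is typical.
\end{rem}

The proof does not describe the overturning flow. We work instead with
\[
\cV(\nu)=\sup_{L>0}\ \sup_{\cR_L(\nu)}\cD .
\]
To explain the idea, take two fluids of densities $0$ and $1$, the heavy one having volume fraction $s$. Then $A(s)=s(1-s)$ and $\cV(0)=\cV(1)=0$, so it suffices to prove $\cV''\le-2$. There are four steps.

(i) We place many copies of nearly optimal data for $s-\delta$ next to many copies of nearly optimal data for $s+\delta$. For a long time the two blocks evolve independently, so $\cV$ is concave (Section 2).

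(ii) By a Baire argument, the data can be chosen so that each block tends weakly to a nonincreasing profile as $t\to+\infty$, and to a nondecreasing one as $t\to-\infty$ (Section 3).

(iii) The two limit profiles have different masses, so a slow long wave then flows between the blocks. We show that it dissipates at least $(\frac12-o(1))\delta^2$ in each time direction, however much the blocks have been mixed (Section 4). This is exactly the amount for two unmixed layers.

(iv) The gain gives $\cV''\le-2$. General profiles follow by induction on the number of density values (Section 5), and Theorem \ref{thm1} follows by letting $\mu\to\infty$ (Section 6).

Identifying a supremum through its concavity is the method of Burkholder \cite{Bu}, also known as the Bellman function method. Repeated juxtaposition at separated scales recalls the laminates of convex integration, which were applied to the inviscid RT problem in \cite{GKS}. There the solutions are non-unique weak solutions, whereas here the flow is determined by its initial density. Step (ii) uses an invariant cone, as in stable manifold theory, with a strong and a weak norm in the spirit of \cite{KL}.

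We close with some related work on long-time behavior. Doering, Wu, Zhao and Zheng \cite{DWZZ} proved decay of the velocity for the two-dimensional Boussinesq system without diffusion. Dalibard, Guillod and Leblond \cite{DGL} proved asymptotic stability of a stable stratification for \eqref{ST}, and asked whether non-stratified densities tend to their decreasing rearrangement in general. Park \cite{Park} obtained such convergence for the Boussinesq system near stable states. Jiang and Wang \cite{JW} studied relaxation for the two-dimensional version of \eqref{NS} and gave conditions that select the sorted state. Growth of an unstable interface in Stokes flow is studied in \cite{GGS,GGHSY}.

\textit{Notation:} We write $S_L=(\R/L\Z)\times(0,1)$, and $[f](y)$ for the horizontal average of a periodic function $f$. The solution of \eqref{ST} with datum $\rho_0$ is denoted by $\rho(t)$.

\section{Basic properties of the limit system}

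\subsection{Continuity and juxtaposition}

We use the following well-posedness result of Leblond \cite{Le}.

\begin{pro}\label{wp}
For $\rho\in L^\infty(S)$, the Stokes problem in \eqref{ST} has a unique solution $u$ that is uniformly locally in $H^1$, and
\begin{equation}\label{W24}
\sup_{a\in\R}\|u\|_{W^{2,4}((a,a+1)\times(0,1))}\le C\|\rho\|_{L^\infty}.
\end{equation}
For $\rho_0\in L^\infty(S)$, the system \eqref{ST} has a unique global solution with bounded density. This density is transported by the measure-preserving flow of $u$.
\end{pro}

If $\rho(t)$ is a solution, so is $c-\rho(-t)$ for any constant $c$. Hence solutions exist for negative times, and each statement about $t\to+\infty$ has a counterpart for $t\to-\infty$.

If $\rho$ is $L$-periodic, then $u=(\psi_y,-\psi_x)$, where $\psi\in H^2_0(S_L)$ solves
\begin{equation}\label{psi}
\av{\Delta\psi\,\Delta\phi}=\av{\rho\,\phi_x}\qquad\text{for all }\phi\in H^2_0(S_L).
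\end{equation}
Here $[\psi]=0$, the pressure is periodic, and $d=\|\Delta\psi\|_2^2=\|\nabla^2\psi\|_2^2$. Poincar\'e's inequality in $y$ gives $\|\psi\|_2+\|\nabla\psi\|_2\le C\|\Delta\psi\|_2$, with $C$ independent of $L$.

\begin{lem}\label{cont}
If $\rho_{0,n}\to\rho_0$ weakly-$*$ in $L^\infty(S)$, then $\rho_n(t)\to\rho(t)$ weakly-$*$ for every $t$, and $\nabla u_n\to\nabla u$ locally uniformly on $\R\times\overline S$. In particular, $\cD^\pm$ are weakly-$*$ lower semicontinuous on $L$-periodic densities, and the flow is continuous on $\cR_L(\nu)$.
\end{lem}

\begin{proof}
For a test function $\phi$, the functions $t\mapsto\int\rho_n\phi$ are uniformly Lipschitz. So a subsequence of $\rho_n$ converges weakly-$*$, locally uniformly in time, to some $\tilde\rho$.

If $t_n\to t$, then $u_n(t_n)$ is precompact in $C^1_{\rm loc}(\overline S)$ by \eqref{W24}, and each limit point is the Stokes velocity of $\tilde\rho(t)$. Thus the velocities and their gradients converge locally uniformly, and $\tilde\rho$ solves \eqref{ST}. By uniqueness $\tilde\rho=\rho$.

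Each of $\cD^\pm$ is a supremum of integrals of $d$ over bounded intervals, and these integrals are continuous. Finally, the $L^2$ norm is constant on $\cR_L(\nu)$, so weak and strong convergence agree there.
\end{proof}

\begin{lem}\label{glue}
Let $\rho^i_0\in\cR_{L_i}(\nu_i)$, $i=1,2$. There are data $\rho_{0}^L\in\cR_L(\frac{\nu_1+\nu_2}2)$ such that, as $L\to\infty$,
\begin{align}
\int_{-T}^Td^L\,dt&\to\frac12\int_{-T}^T(d^1+d^2)\,dt,\label{g1}\\
\av{\rho^L(t)\,\beta(x/L)\,\theta(y)}&\to\av{\rho^1(t)\theta}\int_0^{1/2}\beta+\av{\rho^2(t)\theta}\int_{1/2}^1\beta\label{g2}
\end{align}
for all $T>0$, $t\in\R$, $\beta\in C(\R/\Z)$ and $\theta\in C[0,1]$. In particular,
\begin{equation}\label{mid}
\cV\Big(\frac{\nu_1+\nu_2}2\Big)\ge\frac{\cV(\nu_1)+\cV(\nu_2)}2 .
\end{equation}
\end{lem}

\begin{proof}
Fill $0<x<L/2$ with as many whole periods of $\rho_0^1$ as fit, and the remainder with $\rho_{\nu_1}^\downarrow$. Fill $L/2<x<L$ in the same way, using $\rho_0^2$ and $\rho_{\nu_2}^\downarrow$.

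Take any sequence of period cells of the $i$-th block whose distance from the ends of the block tends to infinity. After translation the data converge locally to $\rho_0^i$, so Lemma \ref{cont} applies to them. Hence the convergence in that lemma is uniform over all cells at distance at least $\sqrt L$ from the ends of the blocks. The other cells form a vanishing fraction of $S_L$, and all integrands are bounded by \eqref{W24}. This proves \eqref{g1} and \eqref{g2}. Letting $T\to\infty$ in \eqref{g1} gives \eqref{mid}.
\end{proof}

\subsection{Weak limits}

\begin{lem}\label{relax}
Let $\rho$ be an $L$-periodic solution of \eqref{ST} with $|\rho|\le M$.
\begin{enumerate}
\item[(1)] For $\theta\in C^\infty[0,1]$ we have $|\frac d{dt}\av{\rho\theta}|\le C_\theta\,d(t)$, where $C_\theta$ depends only on $\theta$.
\item[(2)] $\sup_{t\ge T}\|u(t)\|_{C^1}\le C(L,M)\big(\int_T^\infty d\,dt\big)^{1/6}$.
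\item[(3)] As $t\to\pm\infty$, $\rho(t)$ converges weakly-$*$ to stratified densities $\rho_{\pm\infty}(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking $\phi=\theta'\psi$ in \eqref{psi}, we find
\[
\frac d{dt}\av{\rho\theta}=-\av{\rho\,(\theta'\psi)_x}=-\av{\Delta\psi\,\Delta(\theta'\psi)} ,
\]
which gives (1).

Since $\rho_t=-\dv(\rho u)$, the Stokes equations give $\|\nabla u_t\|_2\le M\|u\|_2$. Hence $|d'|\le Cd$ and $d(t)\le C\int_t^{t+1}d\,ds$. Now (2) follows from \eqref{W24} and the interpolation inequality $\|u\|_{C^1}\le C\|u\|_{H^1}^{1/3}\|u\|_{W^{2,4}}^{2/3}$.

As $d$ is integrable, (1) shows that $[\rho(t)]$ converges weakly-$*$ as $t\to+\infty$. By (2) and \eqref{psi}, every weak-$*$ limit point of $\rho(t)$ is independent of $x$. This proves (3).
\end{proof}

\subsection{Two comparison estimates}

The next two lemmas hold on $S_L$ and on $\Omega_L$.

\begin{lem}\label{diff}
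Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be periodic solutions of the Stokes-transport system, with periodic pressures and bounded densities of equal mean. Suppose that $|\rho|\le M$ and that $\tilde u$ is uniformly Lipschitz in space. Put
\[
\sigma=\tilde\rho-\rho,\qquad z=\tilde u-u,\qquad N(t)=\sup\{\av{\sigma(t)\phi}:\|\nabla\phi\|_2\le1\}.
\]
Then $N$ is Lipschitz, $\|\nabla z\|_2\le N$, and
\begin{equation}\label{N}
N'\le\|\nabla\tilde u\|_{L^\infty}N+M\|z\|_2\qquad\text{for almost every }t.
\end{equation}
\end{lem}

\begin{proof}
We have $\|\nabla z\|_2^2=-\av{\sigma z\cdot e}\le N\|\nabla z\|_2$. Moreover
\begin{equation}\label{sig}
\sigma_t+\dv(\sigma\tilde u+\rho z)=0,
\end{equation}
so $N$ is Lipschitz. Let $s<t$, and let $\phi$ be transported by $\tilde u$ and smooth at time $t$. Then
\[
\av{\sigma\phi}(t)=\av{\sigma\phi}(s)+\int_s^t\av{\rho z\cdot\nabla\phi}\,dr,\qquad
\|\nabla\phi(r)\|_2\le e^{\int_r^t\|\nabla\tilde u\|_{L^\infty}}\|\nabla\phi(t)\|_2 .
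\]
Taking the supremum over $\phi(t)$ and letting $s\to t$ gives \eqref{N}.
\end{proof}

\begin{lem}\label{rearr}
If $\rho$ has distribution $\nu$, supported in an interval of length $J$, then
\[
\|\rho-\rho_\nu^\downarrow\|_1^2\le4J\,(E(\rho)-E(\rho_\nu^\downarrow)),\qquad
\|\rho-\rho_\nu^\uparrow\|_1^2\le4J\,(E(\rho_\nu^\uparrow)-E(\rho)).
\]
\end{lem}

\begin{proof}
The sets $\{\rho>r\}$ and $\{y<a(r)\}$ have the same normalized measure. Let $2b(r)$ be the measure of their symmetric difference. The integrals of $y$ over the two sets differ by the integral of $|y-a(r)|$ over this difference, which is at least $b(r)^2$. Thus $E(\rho)-E(\rho_\nu^\downarrow)\ge\int b^2\,dr$, while $\|\rho-\rho_\nu^\downarrow\|_1=2\int b\,dr$. The Cauchy--Schwarz inequality gives the first estimate, and reflection in $y$ gives the second.
\end{proof}

\section{Selection of monotone limits}

We call a periodic datum \emph{ordered} if $\rho_{+\infty}$ is nonincreasing and $\rho_{-\infty}$ is nondecreasing. Here we show that $\cV(\nu)$ is approached by ordered data.

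\begin{pro}\label{ordered}
If the restriction of $\cD^+$ to $\cR_L(\nu)$ is continuous at $\rho_0$, then $\rho_{+\infty}$ is nonincreasing. Consequently, ordered data are dense in $\cR_L(\nu)$, and $\cV(\nu)$ is the supremum of $\cD$ over ordered data.
\end{pro}

\begin{proof}
The bounded lower semicontinuous functions $\cD^\pm$ are both continuous on a residual subset of the complete space $\cR_L(\nu)$. The second sentence therefore follows from the first, time reversal and lower semicontinuity.

To prove the first, let $|\rho_0|\le M$ and suppose that $P=\rho_{+\infty}$ is not nonincreasing. We show that $\cD^+$ is discontinuous at $\rho_0$.

\emph{Step 1: the linearized operator.} Equip $H=H^2_0(S_L)$ with the scalar product $(\zeta,\phi)=\av{\Delta\zeta\Delta\phi}$ and the norm $|\cdot|$. Define $\cK$ on $H$ by
\begin{equation}\label{K}
(\cK\zeta,\phi)=\av{P\,(\zeta_y,-\zeta_x)\cdot\nabla\phi_x}=-\av{P\,\partial_y(\zeta_x\phi_x)} .
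\end{equation}
This operator is symmetric, and it is compact by Rellich's theorem. Since $P$ is not nonincreasing, there is $f\in C_c^\infty(0,1)$ with $-\int P\,(f^2)'dy>0$. Testing with $f(y)\cos(2\pi x/L)$ shows that $\cK$ has a positive eigenvalue.

Choose $0<\lambda_1<\lambda_2$ below this eigenvalue so that $[\lambda_1,\lambda_2]$ does not meet the spectrum. Let $C_0$ satisfy $M\|\nabla\zeta\|_2\le C_0|\zeta|$ on $H$, and set
\[
\lambda=\frac{\lambda_1+\lambda_2}2,\qquad \kappa=\min\Big\{1,\frac{\lambda_2-\lambda_1}{2C_0}\Big\},\qquad\eta=\frac{\kappa\lambda}3 .
\]
Both $\cK$ and the embedding $H\subset H^1$ are compact. So there is an orthogonal projection $\Pi$ onto a finite-dimensional subspace of $C_c^\infty(S_L)$ such that
\begin{equation}\label{Pi}
|\Pi\cK(1-\Pi)\zeta|\le\tfrac\eta2|\zeta|,\qquad M\|\nabla(1-\Pi)\zeta\|_2\le\tfrac\eta2|\zeta| .
\end{equation}
We may also require that $\cK_0=\Pi\cK\Pi$ has no eigenvalue in $[\lambda_1,\lambda_2]$ and has an eigenvalue $\lambda_3>\lambda_2$. Let $\omega$ be a unit eigenfunction for $\lambda_3$.

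\emph{Step 2: a cone condition.} Let $\tilde\rho$ be another solution in $\cR_L(\nu)$, and use the notation of Lemma \ref{diff}. Let $\zeta=\tilde\psi-\psi$, so that $|\zeta|=\|\nabla z\|_2\le N$. Split $b=\Pi\zeta=b_++b_-$ according to the eigenvalues of $\cK_0$ above $\lambda_2$ and below $\lambda_1$, and put
\[
F=|b_+|-|b_-|-\kappa N .
\]
We claim that there are $\gamma,T_0>0$ such that
\begin{equation}\label{cone}
T\ge T_0\ \text{ and }\ \int_T^\infty\tilde d\,dt\le\gamma\qquad\Longrightarrow\qquad F(T)\le0 .
\end{equation}

For $\phi$ in the range of $\Pi$, the relations \eqref{psi}, \eqref{sig} and \eqref{K} give
\[
\frac d{dt}(\zeta,\phi)=(\cK\zeta,\phi)+\av{(\rho-P)\,z\cdot\nabla\phi_x}+\av{\sigma\,\tilde u\cdot\nabla\phi_x}.
\]
The last two terms are bounded by $C_\Pi\big(\|\rho-P\|_{H^{-1}}+\|\tilde u\|_{C^1}\big)N|\phi|$. By Lemma \ref{relax}, the bracket is as small as we wish for all $t\ge T$, provided $T_0$ is large and $\gamma$ is small. With \eqref{N} and \eqref{Pi} we obtain, for almost every $t\ge T$,
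\[
|b'-\cK_0b|\le\eta N,\qquad N'\le\eta N+C_0(|b_+|+|b_-|).
\]
Therefore
\[
F'\ge(\lambda_2-\kappa C_0)|b_+|-(\lambda_1+\kappa C_0)|b_-|-3\eta N\ge\lambda F .
\]
Since $F$ is bounded, \eqref{cone} follows.

\emph{Step 3: a perturbation that violates it.} Let $\Phi_s$ be the flow of $W=(\omega_y,-\omega_x)$. Let $\tilde\rho$ be the solution with $\tilde\rho(T)=\rho(T)\circ\Phi_{-s}$, where $s>0$. At time $T$ we have
\[
\av{\sigma\phi}=\av{\rho\,(\phi\circ\Phi_s-\phi)}=\int_0^s\av{\rho\,(W\cdot\nabla\phi)\circ\Phi_r}\,dr .
\]
Hence $N(T)\le sM\|W\|_2\le sC_0$. For $\phi$ in the range of $\Pi$, the same formula gives
\[
(\zeta,\phi)=\av{\sigma\phi_x}=s(\cK\omega,\phi)+s\av{(\rho(T)-P)\,W\cdot\nabla\phi_x}+O(s^2)|\phi| .
\]
So $b(T)/s$ is as close as we wish to $\lambda_3\omega$ when $T$ is large and $s$ is small.

Note that $\lambda_3>\kappa C_0$. We can thus fix $T\ge T_0$ such that $\int_T^\infty d\,dt\le\gamma/2$ and $F(T)>0$ for all small $s$. By \eqref{cone}, $\int_T^\infty\tilde d\,dt>\gamma$. As $s\to0$, Lemma \ref{cont} gives $\tilde\rho(0)\to\rho_0$ in $\cR_L(\nu)$ and $\int_0^T\tilde d\,dt\to\int_0^Td\,dt$. Hence
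\[
\liminf_{s\to0}\cD^+(\tilde\rho(0))\ge\cD^+(\rho_0)+\gamma/2 .\qedhere
\]
\end{proof}

\section{Lower bounds for the dissipation of long waves}

Throughout this section, $J>0$ and $\theta\in C_c^\infty(0,1)$ with $0\le\theta\le1$ are fixed.

\subsection{A single long wave}

The next estimate allows arbitrary small-scale structure in the density. Its constant $2J$ is what produces equality in \eqref{main}.

\begin{pro}\label{wave}
Let $\beta$ be a real trigonometric polynomial on $\R/\Z$ with $\int\beta=0$ and $\int\beta^2\le1$, and let $\epsilon>0$. There is $\gamma>0$ with the following property. Suppose that $\rho_0$ is $L$-periodic and that
\[
0\le\rho_0\le J,\qquad L\ge1/\gamma,\qquad\cD^+(\rho_0)\le\gamma .
\]
Suppose also that $[\rho_0]$ lies within $\gamma$, in $H^{-1}(0,1)$, of a nonincreasing function with values in $[0,J]$. Then
\begin{equation}\label{gain}
\av{\rho_0\,\beta(x/L)\,\theta(y)}^2\le(2J+\epsilon)\,\cD^+(\rho_0).
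\end{equation}
\end{pro}

\begin{proof}
If not, there are solutions $\rho_n$ violating \eqref{gain} with $L_n\to\infty$ and $D_n=\cD^+(\rho_n(0))\to0$. Along a subsequence, $[\rho_n(0)]\to P$ in $H^{-1}(0,1)$, where $P$ is nonincreasing and $0\le P\le J$. We have $D_n>0$, since otherwise $\rho_n(0)$ is stratified and both sides of \eqref{gain} vanish.

The measure $m=-P'$ on $(0,1)$ is nonnegative, with mass at most $J$. By Lemma \ref{relax}(1) and the boundedness of $\rho_n$,
\begin{equation}\label{avg}
\sup_{t\ge0}\|[\rho_n(t)]-P\|_{H^{-1}(0,1)}\to0 .
\end{equation}

\emph{Step 1: rescaling.} Set
\[
X=\frac x{L_n},\qquad\tau=\frac t{L_n^2},\qquad\Psi_n=\frac{L_n\psi_n}{\sqrt{D_n}},\qquad\sigma_n=\frac{\rho_n-[\rho_n]}{\sqrt{D_n}} ,
\]
and write $\nabla_n=(L_n^{-1}\partial_X,\partial_y)$ and $\Delta_n=\nabla_n\cdot\nabla_n$. The definition of $D_n$ and \eqref{psi} become
\begin{equation}\label{sc}
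\int_0^\infty\|\Delta_n\Psi_n\|_2^2\,d\tau=1,\qquad\av{\Delta_n\Psi_n\,\Delta_n\phi}=\av{\sigma_n\phi_X} .
\end{equation}
For $f\in H^2_0$, let $\phi$ be the $X$-primitive of $f-[f]$ with zero horizontal average. Then $\|\Delta_n\phi\|_2\le\|\Delta_nf\|_2$, and so
\begin{equation}\label{dual}
|\av{\sigma_nf}|\le\|\Delta_n\Psi_n\|_2\,\|\Delta_nf\|_2 .
\end{equation}
Along a subsequence, $\Psi_n\rightharpoonup\Psi$ in $L^2((0,\infty)\times\R/\Z;H^2_0(0,1))$, and $\int_0^\infty\|\Psi_{yy}\|_2^2\,d\tau\le1$.

Let $\varphi(\tau,X,y)$ be smooth, with compact support in $\{\tau\ge0,\ 0<y<1\}$ and with $[\varphi]=0$. The transport equation gives
\begin{equation}\label{tr}
\av{\sigma_n\varphi}|_{\tau=0}+\int_0^\infty\av{\sigma_n\varphi_\tau}\,d\tau+\int_0^\infty\av{\rho_n\,\{\partial_y(\Psi_n\varphi_X)-\partial_X(\Psi_n\varphi_y)\}}\,d\tau=0 .
\end{equation}

\emph{Step 2: small scales do not contribute.} By \eqref{sc} with $\phi=\Psi_n\varphi_y$,
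\[
\int_0^\infty|\av{\rho_n\,\partial_X(\Psi_n\varphi_y)}|\,d\tau
=\sqrt{D_n}\int_0^\infty|\av{\Delta_n\Psi_n\,\Delta_n(\Psi_n\varphi_y)}|\,d\tau\le C\sqrt{D_n}.
\]
Next let $f_n=\partial_y(\Psi_n\varphi_X)$, which satisfies $\|\nabla_nf_n\|_2\le C\|\Delta_n\Psi_n\|_2$. Let $f_n^\eta$ be its mollification at a small scale $\eta$ in the original variables $(x,y)$. Then
\[
\|f_n-f_n^\eta\|_2\le C\eta\|\Delta_n\Psi_n\|_2,\qquad\|\Delta_nf_n^\eta\|_2\le C\eta^{-1}\|\Delta_n\Psi_n\|_2 .
\]
We use $|\rho_n-[\rho_n]|\le J$ for $f_n-f_n^\eta$, and \eqref{dual} for $f_n^\eta$. With $\eta=D_n^{1/4}$ this yields
\[
\int_0^\infty|\av{(\rho_n-[\rho_n])f_n}|\,d\tau\le C\big(\eta+\eta^{-1}\sqrt{D_n}\big)\to0 .
\]
Finally, $[f_n]$ is bounded in $L^2(0,\infty;H^1_0(0,1))$, so \eqref{avg} allows us to replace $[\rho_n]$ by $P$. Hence the last integral in \eqref{tr} converges to
\[
\int_0^\infty\av{P\,\partial_y(\Psi\varphi_X)}\,d\tau=\iiint\Psi\varphi_X\,dm(y)\,dX\,d\tau .
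\]

\emph{Step 3: the limit equations.} Let $c_k(X)$ be the real orthonormal Fourier basis of the functions with mean zero, and write $c_k''=-\omega_k^2c_k$. Put
\[
W_k(\tau,y)=\int\Psi c_k'\,dX,\qquad d_k(\tau)=\omega_k^{-2}\int_0^1(\partial_y^2W_k)^2dy .
\]
The functions $c_k'/\omega_k$ are orthonormal, so
\begin{equation}\label{bessel}
\sum_k\int_0^\infty d_k\,d\tau\le1 .
\end{equation}
By \eqref{sc}, $\int\sigma_nc_k\,dX$ converges in the sense of distributions to $a_k=-\omega_k^{-2}\partial_y^4W_k$, which belongs to $L^2(0,\infty;H^{-2})$.

Take $\varphi=\zeta(\tau,y)c_k(X)$ in \eqref{tr}. The two integrals converge. Hence $\int\sigma_n(0)c_k\,dX$ converges to a distribution $a_k^0$ on $(0,1)$, and
\begin{equation}\label{lin}
a_k(\tau)=a_k^0+m\,\xi_k(\tau),\qquad\xi_k(\tau)=\int_0^\tau W_k\,ds\in H^2_0(0,1).
\end{equation}
In particular $a_k^0\in H^{-2}(0,1)$.

\emph{Step 4: the energy of the limit.} We drop the index $k$ on $a$, $W$ and $\xi$, and write $(\cdot,\cdot)$ for the pairing of $H^{-2}(0,1)$ with $H^2_0(0,1)$. Since $d_k=-(a,W)$, integration with the help of \eqref{lin} gives
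\[
\int_0^\tau d_k\,ds=-(a^0,\xi(\tau))-\frac12\int\xi(\tau)^2dm=\frac12\int\xi(\tau)^2dm-(a(\tau),\xi(\tau)).
\]
By the Cauchy--Schwarz inequality and \eqref{bessel},
\[
|(a(\tau),\xi(\tau))|\le(\tau d_k(\tau))^{1/2},\qquad|(a(\tau),\theta)|\le Cd_k(\tau)^{1/2}.
\]
As $d_k$ is integrable, there are $\tau_j\to\infty$ with $\tau_jd_k(\tau_j)\to0$. Along this sequence,
\[
(a^0,\theta)^2=\lim_j\Big(\int\xi(\tau_j)\,\theta\,dm\Big)^2\le J\lim_j\int\xi(\tau_j)^2dm=2J\int_0^\infty d_k\,d\tau .
\]
Summing over $k$, we get $\sum_k(a_k^0,\theta)^2\le2J$. Now $\beta=\sum\beta_kc_k$ is a finite sum with $\sum\beta_k^2\le1$. Therefore
\[
\lim_nD_n^{-1}\av{\rho_n(0)\,\beta\,\theta}^2=\Big(\sum_k\beta_k\,(a_k^0,\theta)\Big)^2\le2J ,
\]
which is a contradiction.
\end{proof}

\subsection{The gain from juxtaposition}

\begin{pro}\label{merge}
For each $\epsilon>0$ there is $\gamma>0$ with the following property. Let $\rho_0^i\in\cR_{L_i}(\nu_i)$, $i=1,2$, be ordered data with values in $[0,J]$, and put
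\[
G=\cV\Big(\frac{\nu_1+\nu_2}2\Big)-\frac{\cD(\rho_0^1)+\cD(\rho_0^2)}2 .
\]
If $G<\gamma$, then
\begin{equation}\label{mergeineq}
\sum_\pm\av{(\rho^1_{\pm\infty}-\rho^2_{\pm\infty})\,\theta}^2\le(8J+\epsilon)\,G .
\end{equation}
\end{pro}

\begin{proof}
Take for $\beta$ a Fourier partial sum of the function equal to $1$ on $(0,\frac12)$ and to $-1$ on $(\frac12,1)$. Then $b=\int_0^{1/2}\beta=-\int_{1/2}^1\beta$ can be made as close to $\frac12$ as we wish. Fix $\beta$ and $\epsilon'>0$ such that $2J+\epsilon'\le b^2(8J+\epsilon)$, and let $\gamma$ be given by Proposition \ref{wave} for $\beta$ and $\epsilon'$.

Let $\rho^L$ be the solution from Lemma \ref{glue}. Below, $o(1)$ denotes a quantity that vanishes when first $L\to\infty$ and then $T\to\infty$. The total dissipation of $\rho^L$ is at most $\cV(\frac{\nu_1+\nu_2}2)$, so \eqref{g1} gives
\[
\cD^+(\rho^L(T))+\cD^-(\rho^L(-T))\le G+o(1).
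\]
By \eqref{g2} and Lemma \ref{relax}(3),
\begin{gather*}
\big\|[\rho^L(\pm T)]-\tfrac12(\rho^1_{\pm\infty}+\rho^2_{\pm\infty})\big\|_{H^{-1}(0,1)}=o(1),\\
\av{\rho^L(\pm T)\,\beta(x/L)\,\theta}=b\,\av{(\rho^1_{\pm\infty}-\rho^2_{\pm\infty})\,\theta}+o(1).
\end{gather*}
Since the data are ordered, Proposition \ref{wave} applies to $\rho^L(T)$ and to $J-\rho^L(-T)$. Note that $\cD^+(J-\rho^L(-T))=\cD^-(\rho^L(-T))$. Adding the two inequalities and passing to the limit gives \eqref{mergeineq}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\subsection{Densities with finitely many values}

We prove that $\cV(\nu)=A(\nu)$ by induction on the number of atoms of $\nu$. For one atom both sides vanish.

Suppose that $\nu$ has at least two atoms. After adding a constant to the density, we may assume that the smallest is $0$ and the largest is $J$. Let $\ell$ be their total mass and let $\nu'$ be the rest of $\nu$. Then $\nu$ belongs to the family
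\[
\nu_s=\nu'+(\ell-s)\delta_0+s\,\delta_J,\qquad0\le s\le\ell .
\]
Write $\cV(s)$ and $A(s)$ for the values at $\nu_s$. The measures $\nu_0$ and $\nu_\ell$ have fewer atoms than $\nu$, so $\cV=A$ at $s=0$ and at $s=\ell$. Increasing $s$ increases $a(r)$ by the same amount for every $r\in[0,J)$. Hence \eqref{A} gives $A''=-2J$.

By \eqref{mid}, the bounded function $\cV$ is midpoint concave on $[0,\ell]$. It is therefore continuous and concave on $(0,\ell)$, and
\begin{equation}\label{ends}
\cV(0+)\ge A(0),\qquad\cV(\ell-)\ge A(\ell).
\end{equation}
We claim that
\begin{equation}\label{conc}
\cV'(\alpha+)-\cV'(\alpha'-)\ge2J(\alpha'-\alpha)\qquad\text{for }0<\alpha<\alpha'<\ell .
\end{equation}

Let $0<\epsilon<(\alpha'-\alpha)/2$. Choose $\theta$ as in Section 4 with $\int_0^1(1-\theta)\,dy\le\epsilon$, and let $\gamma$ be given by Proposition \ref{merge}. For a large integer $n$, put $\delta=(\alpha'-\alpha)/n$, $s_j=\alpha+j\delta$ and $\cV_j=\cV(s_j)$. By Proposition \ref{ordered}, there are ordered data $\rho_0^j$ with distribution $\nu_{s_j}$ and with $\cD(\rho_0^j)\ge\cV_j-\delta^3$. Set $q_j^\pm=\av{\rho^j_{\pm\infty}\theta}$.

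Since $\cV$ is continuous on $[\alpha,\alpha']$, for large $n$ and $1\le j\le n-1$ we have
\[
G_j:=\cV_j-\tfrac12(\cV_{j-1}+\cV_{j+1})+\delta^3<\gamma .
\]
Proposition \ref{merge}, applied to $\rho_0^{j-1}$ and $\rho_0^{j+1}$, then gives
\begin{equation}\label{step}
\sum_\pm(q_{j+1}^\pm-q_{j-1}^\pm)^2\le(8J+\epsilon)\,G_j .
\end{equation}

The mean of $\rho^j_{\pm\infty}$ equals $c+Js_j$, with $c$ independent of $j$. The number $q_j^\pm$ lies between $c+Js_j-J\epsilon$ and $c+Js_j$. Hence
\[
\sum_{j=1}^{n-1}(q_{j+1}^\pm-q_{j-1}^\pm)=q_n^\pm+q_{n-1}^\pm-q_1^\pm-q_0^\pm\ge2J(\alpha'-\alpha-\delta-\epsilon).
\]
Summing \eqref{step} over $j$ and using the Cauchy--Schwarz inequality, we find
\[
\frac{8J^2(\alpha'-\alpha-\delta-\epsilon)^2}{n}\le(8J+\epsilon)\Big(\frac{(\cV_1-\cV_0)-(\cV_n-\cV_{n-1})}2+n\delta^3\Big).
\]
Divide by $\delta$, let $n\to\infty$, and then let $\epsilon\to0$. This proves \eqref{conc}.

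By \eqref{conc} and $A''=-2J$, the function $A-\cV$ is convex on $(0,\ell)$. By \eqref{ends}, its limits at both endpoints are nonpositive. Hence $A\le\cV$ on $(0,\ell)$. With \eqref{A}, this completes the induction.

\subsection{General densities}

Let $\nu$ be arbitrary. Divide $\R$ into intervals of length $1/k$. Let $\nu_k$ be obtained by moving the mass of $\nu$ in each interval to its barycenter. The monotone rearrangements converge uniformly, so $A(\nu_k)\to A(\nu)$.

Take $\rho_0\in\cR_L(\nu_k)$, and cut each of its level sets into finitely many pieces of small diameter. On each piece, replace $\rho_0$ by a function whose distribution is the normalized restriction of $\nu$ to the corresponding interval. This keeps the mean over the piece. The new densities lie in $\cR_L(\nu)$, and they converge weakly-$*$ to $\rho_0$ as the diameters tend to zero. By Lemma \ref{cont}, $\cV(\nu)\ge\cV(\nu_k)=A(\nu_k)$. Hence $\cV(\nu)=A(\nu)$.

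Lemma \ref{glue} with $\rho_0^1=\rho_0^2$ shows that the supremum is approached for all large periods. This proves \eqref{main}.

Finally, let $\nu$ be supported in an interval of length $J>0$. For large $L$, the set
\[
\{\rho_0\in\cR_L(\nu):\cD(\rho_0)>A(\nu)-\varepsilon^2/(4J)\}
\]
is nonempty, and it is open by lower semicontinuity. For such data,
\[
\lim_{t\to\infty}\big\{E(\rho_\nu^\uparrow)-E(\rho(-t))\big\}+\lim_{t\to\infty}\big\{E(\rho(t))-E(\rho_\nu^\downarrow)\big\}=A(\nu)-\cD(\rho_0)<\frac{\varepsilon^2}{4J}.
\]
Both limits are nonnegative, so Lemma \ref{rearr} gives \eqref{hetero}. \qed

\section{Proof of Theorem \ref{thm1}}

Let $\nu$ be the distribution of $\bar\rho$, so that $\rho_\nu^\uparrow=\bar\rho$ and $\rho_\nu^\downarrow=\rho^*$. Let $\epsilon_1>0$ be small. By \eqref{main}, for every large $L$ there are an $L$-periodic solution $\hat\rho$ of \eqref{ST} with distribution $\nu$ and a time $T_1$ such that $\int_{-T_1}^{T_1}\hat d\,dt>A(\nu)-\epsilon_1$.

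Put $\varrho=\hat\rho(-T_1)$, and regard it as a function on $\Omega_L$ that does not depend on the second horizontal variable. Then $E(\bar\rho)-E(\varrho)<\epsilon_1$, and Lemma \ref{rearr} gives
\begin{equation}\label{init}
\|\varrho-\bar\rho\|_1\le C\sqrt{\epsilon_1}.
\end{equation}
Here and below, $C$ depends only on $\rho_\pm$ and $g$. Set $T=2T_1/g$.

\begin{lem}\label{limit}
There are $\delta\in(0,\epsilon_1)$ and $\mu_0>0$ with the following property. If $\mu\ge\mu_0$, then every weak solution of \eqref{NS} whose data lie within $\delta$ of $(\varrho,0)$ in $\mathcal X_L$ satisfies
\begin{equation}\label{diss}
\mu\int_0^{\mu T}\|\nabla u\|_2^2\,dt>g\,(A(\nu)-\epsilon_1).
\end{equation}
\end{lem}

\begin{proof}
Otherwise there are weak solutions $(\rho_n,u_n)$ violating \eqref{diss}, with $\mu_n\to\infty$ and with data converging to $(\varrho,0)$. In the variables $\tau=gt/\mu_n$ and $v_n=\mu_nu_n/g$, they satisfy $\partial_\tau\rho_n+\dv(\rho_nv_n)=0$ and
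\[
\frac g{\mu_n^2}\big\{\partial_\tau(\rho_nv_n)+\dv(\rho_nv_n\otimes v_n)\big\}-\Delta v_n+\nabla p_n=-\rho_ne .
\]
The failure of \eqref{diss} reads
\begin{equation}\label{fail}
\int_0^{2T_1}\|\nabla v_n\|_2^2\,d\tau\le A(\nu)-\epsilon_1 .
\end{equation}
Along a subsequence, $v_n\rightharpoonup v$ in $L^2(0,2T_1;H^1_0)$. By the transport equation and the Arzel\`a--Ascoli theorem, we may also assume that $\rho_n\to\rho$ in $C([0,2T_1];H^{-1})$. Hence $\rho_nv_n\rightharpoonup\rho v$.

The inertial terms tend to zero in the sense of distributions. So $(\rho,v)$ solves the Stokes-transport system on $\Omega_L$ with datum $\varrho$. The two-dimensional solution $\hat\rho(\tau-T_1)$ is another such solution, and its velocity is Lipschitz. By Lemma \ref{diff} and Gronwall's inequality, the two coincide. Thus
\[
\int_0^{2T_1}\|\nabla v\|_2^2\,d\tau>A(\nu)-\epsilon_1 ,
\]
which contradicts \eqref{fail} by weak lower semicontinuity.
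\end{proof}

Let $\mathcal O$ be the open ball of radius $\delta$ about $(\varrho,0)$ in $\mathcal X_L$. By mollification, it contains smooth densities at rest. By \eqref{init}, assertion (1) of the theorem holds if $\epsilon_1$ is small.

Let $\mu\ge\mu_0$, and consider a weak solution with data $(\rho_0,u_0)\in\mathcal O$. Let $\rho_0^\downarrow$ be the nonincreasing rearrangement of $\rho_0$. Rearrangement is a contraction in $L^1$, so $\|\rho_0^\downarrow-\rho^*\|_1\le\delta$. Moreover,
\[
E(\rho_0)\le E(\bar\rho)+\delta=E(\rho^*)+A(\nu)+\delta .
\]
Inserting these bounds and \eqref{diss} into \eqref{EI}, we obtain
\[
\tfrac12\av{\rho|u|^2}(t)+g\big(E(\rho(t))-E(\rho_0^\downarrow)\big)\le C\epsilon_1\qquad\text{for almost every }t\ge\mu T .
\]
Since $\rho(t)$ has the distribution of $\rho_0$, Lemma \ref{rearr} and $\rho\ge\rho_-$ give
\[
\|\rho(t)-\rho^*\|_1+\|u(t)\|_2\le C\sqrt{\epsilon_1}.
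\]
This proves assertion (2) for small $\epsilon_1$. \qed

\begin{rem}\label{remloc}
Suppose that $\bar\rho$ takes only the values $\rho_-$ and $\rho_+$. Then $|\hat\rho-\bar\rho|=(\hat\rho-\bar\rho)h(y)$, where $h=1$ in the light layer and $h=-1$ in the heavy one. This expression is affine in $\hat\rho$. By Lemma \ref{relax}(3), its integral over any unit cube $Q$ of the slab converges as $t\to-\infty$, uniformly in $Q$, to $\|\hat\rho_{-\infty}-\bar\rho\|_1\le C\sqrt{\epsilon_1}$. By increasing $T_1$ and decreasing $\delta$, we thus obtain $\sup_Q\int_Q|\rho_0-\bar\rho|<\varepsilon$ for all data in $\mathcal O$.
\end{rem}

\begin{thebibliography}{99}
\small
\bibitem{Bu} D.L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms, Ann. Probab. 12 (1984) 647--702.

\bibitem{DGL} A.-L. Dalibard, J. Guillod, A. Leblond, Long-time behavior of the Stokes-transport system in a channel, arXiv:2306.00780.

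\bibitem{Dalziel} S.B. Dalziel, M.D. Patterson, C.P. Caulfield, I.A. Coomaraswamy, Mixing efficiency in high-aspect-ratio Rayleigh--Taylor experiments, Phys. Fluids 20 (2008) 065106.

\bibitem{DL} R.J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989) 511--547.

\bibitem{DWZZ} C.R. Doering, J. Wu, K. Zhao, X. Zheng, Long time behavior of the two-dimensional Boussinesq equations without buoyancy diffusion, Physica D 376/377 (2018) 144--159.

\bibitem{GGHSY} F. Gancedo, R. Granero-Belinch\'on, Z. Hu, E. Salguero, Y. Yao, Unstable interface dynamics for gravity Stokes flow, arXiv:2601.18460.

\bibitem{GGS} F. Gancedo, R. Granero-Belinch\'on, E. Salguero, Long time interface dynamics for gravity Stokes flow, arXiv:2211.03437.

\bibitem{GKS} B. Gebhard, J.J. Kolumb\'an, L. Sz\'ekelyhidi Jr., A new approach to the Rayleigh--Taylor instability, Arch. Ration. Mech. Anal. 241 (2021) 1243--1280.

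\bibitem{HG} H.J. Hwang, Y. Guo, On the dynamical Rayleigh--Taylor instability, Arch. Ration. Mech. Anal. 167 (2003) 235--253.

\bibitem{JJ} F. Jiang, S. Jiang, On instability and stability of three-dimensional gravity driven viscous flows in a bounded domain, Adv. Math. 264 (2014) 831--863.

\bibitem{JJN} F. Jiang, S. Jiang, G. Ni, Nonlinear instability for nonhomogeneous incompressible viscous fluids, Sci. China Math. 56 (2013) 665--686; arXiv:1205.2278.

\bibitem{JW} S. Jiang, Q. Wang, Relaxation to hydrostatic equilibria for two-dimensional inhomogeneous incompressible viscous flows under a conservative force, arXiv:2512.19281.

\bibitem{KL} G. Keller, C. Liverani, Stability of the spectrum for transfer operators, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999) 141--152.

\bibitem{Le} A. Leblond, Well-posedness of the Stokes-transport system in bounded domains and in the infinite strip, J. Math. Pures Appl. 158 (2022) 120--143.

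\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models, Oxford University Press, 1996.

\bibitem{Ng} T.-T. Nguyen, Linear and nonlinear analysis of the viscous Rayleigh--Taylor system with Navier-slip boundary conditions, arXiv:2204.09857.

\bibitem{Park} J. Park, Long time stability and instability in the two-dimensional Boussinesq system with kinematic viscosity, arXiv:2404.00985.
\end{thebibliography}

\end{document}
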